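\documentclass[10pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short proofs on the tightness of the $G_\delta$-modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen-Mertens and Szeptycki proved that $\Box(\kappa)$ yields a Fr\'echet $\alpha_1$-space whose $G_\delta$-modification has tightness $\kappa$, whereas $\mathsf{PFA}$ bounds this tightness by $\omega_1$. We give a short, self-contained proof. It avoids the unboundedness theorem for walks on ordinals, obtaining a thread from one application of the pressing down lemma. We also replace their example from $\mathsf{MA}$ by an elementary $\mathsf{ZFC}$ example of a Fr\'echet space with $G_\delta$-tightness $\mathfrak{b}$, and we recover their compact example.
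\end{abstract}

\maketitle

\section{Introduction}
The $G_\delta$ subsets of a space $X$ generate a finer topology, and the resulting space $X_\delta$ is the $G_\delta$-modification of $X$. We write $\overline{A}^\delta$ for the closure of $A$ in $X_\delta$. The tightness $t(x,X)$ is the least infinite cardinal $\lambda$ such that every set with $x$ in its closure has a subset of size at most $\lambda$ with $x$ in its closure, and $t(X)=\sup_{x\in X}t(x,X)$.

Bella and Spadaro \cite{BS} asked whether $t(X_\delta)\le 2^{t(X)}$. Dow et al.\ \cite{DJSSW} proved this for regular Lindel\"of spaces and found consistent Fr\'echet counterexamples, and Usuba \cite{U} found a countably tight counterexample in $\mathsf{ZFC}$. The main theorem of Chen-Mertens and Szeptycki \cite{CS} concerns Fr\'echet $\alpha_1$-spaces and has two parts:
\begin{enumerate}
\item under the $P$-ideal dichotomy, and hence under $\mathsf{PFA}$, every such space satisfies $t(X_\delta)\le\omega_1$;
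\item if $\kappa$ is regular and $\Box(\kappa)$ holds, some such space satisfies $t(X_\delta)=\kappa$.
\end{enumerate}
Part (1) is a direct application of the dichotomy. We include their argument for completeness and claim no improvement on it. The work lies in (2), and that is the proof we simplify.

The example in \cite{CS} is built from Todorcevic's function $\rho_2$ \cite{T87}, and its convergent sequences form the $P$-ideal of \cite{T00}. Its verification quotes two results: the coherence of $\rho_2$ modulo bounded functions, and its unboundedness on large families of disjoint finite sets. The proofs of unboundedness known to us lengthen a walk one step at a time, with a new club or a new pressing down argument at each step. See \cite[Section 6.3]{T07}, the account for $\omega_1$ in \cite[Section 2.1]{BL}, and the recent extension to $\Box(\kappa,\omega)$ in \cite{TW}. One can use subadditive colorings in place of $\rho_2$, but obtaining these from $\Box(\kappa)$ takes a further construction, of an indexed square sequence \cite{LR}.

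We keep the space of \cite{CS} and dispense with the unboundedness theorem. Given an unbounded set $B$ on which each $\rho_2(\cdot,\delta)$ is bounded, we consider the largest value that $\rho_2(\cdot,\delta)$ takes on $B$ \emph{cofinally often} below $\delta$. Pressing down once gives a stationary set of $\delta$ whose clubs end-extend one another, and so a thread (Claim~\ref{cl:bounded}). The only property of walks needed for (2) is the standard Lemma~\ref{lem:tail}, whose short proof is included.

The last two sections treat the other results of \cite{CS}. Their Fr\'echet space of $G_\delta$-tightness $\omega_2$, which uses a diamond sequence and ladder system uniformization, is replaced by an unbounded subset of $\omega^\omega$ with one point added. Their theorem on compactifications is deduced from Claim~\ref{cl:bounded}.

\section{Fr\'echet $\alpha_1$-spaces}

A countable set \emph{converges} to $x$ if each neighborhood of $x$ contains all but finitely many of its elements. The point $x$ is \emph{Fr\'echet} if every set with $x$ in its closure contains a sequence converging to $x$. It is $\alpha_1$ if, given countable sets $S_n$ ($n<\omega$) converging to $x$, some countable set converging to $x$ almost contains every $S_n$. A space has one of these properties when all its points do.

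If $x$ has a decreasing neighborhood base $\{U_n:n<\omega\}$ in a subspace containing $x$ and all the $S_n$, then $\bigcup_n(S_n\cap U_n)$ is a set as required. This is how we will verify $\alpha_1$.

Let $\mathcal{I}$ be an ideal of countable subsets of a set $A$, containing the finite sets. It is a \emph{$P$-ideal} if any countably many of its members are almost contained in a single member. The $P$-ideal dichotomy $\mathsf{PID}$, which follows from $\mathsf{PFA}$ \cite{T00}, asserts that every $P$-ideal satisfies one of the following:
\begin{itemize}
\item some uncountable subset of $A$ has all its countable subsets in $\mathcal{I}$;
\item $A=\bigcup_{n<\omega}A_n$, where no $A_n$ has an infinite subset in $\mathcal{I}$.
\end{itemize}

\begin{theorem}[\cite{CS}]\label{thm:pid}
Under $\mathsf{PID}$, every Fr\'echet $\alpha_1$-space $X$ satisfies $t(X_\delta)\le\omega_1$.
\end{theorem}
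\begin{proof}
Let $x\in\overline{A}^\delta$. We may assume that no single point of $A$ lies in all neighborhoods of $x$, so sequences in $A$ converging to $x$ have infinite range. By $\alpha_1$, the countable subsets of $A$ converging to $x$ form a $P$-ideal. In the second alternative, the Fr\'echet property would give $x\notin\overline{A_n}$ for all $n$, and hence $x\notin\overline{A}^\delta$. So there is $B\subseteq A$ of size $\omega_1$ all of whose countable subsets converge to $x$. A neighborhood of $x$ omits only finitely many points of $B$, so a $G_\delta$ set containing $x$ omits only countably many. Thus $x\in\overline{B}^\delta$.
\end{proof}

Our examples use a form of the folklore construction of a space from an ideal. Let $\mathcal{F}$ be a family of functions from a set $Z$ to $\omega$. Call $A\subseteq Z$ \emph{small} if each $f\in\mathcal{F}$ is bounded on $A$, and \emph{$\sigma$-small} if it is a countable union of small sets. The small sets form an ideal containing the finite sets. Let $X(\mathcal{F})=Z\cup\{\infty\}$, where the points of $Z$ are isolated and the neighborhoods of $\infty$ are the complements of small sets. This is a zero-dimensional Hausdorff space.

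\begin{lemma}\label{lem:space}
The space $X=X(\mathcal{F})$ is Fr\'echet. If $Z$ is not $\sigma$-small but all its subsets of size less than $|Z|$ are, then $t(X_\delta)=|Z|$.
\end{lemma}
\begin{proof}
Let $A\subseteq Z$. If $\infty\in\overline{A}$, there are $f\in\mathcal{F}$ and $a_n\in A$ with $f(a_n)\ge n$. A small set contains $a_n$ for only finitely many $n$, so $a_n\to\infty$. The second assertion holds because $\infty\notin\overline{A}^\delta$ exactly when $A$ is $\sigma$-small.
\end{proof}

Let $\kappa$ be regular and uncountable. A \emph{$\Box(\kappa)$-sequence} is a sequence $\langle C_\beta:\beta<\kappa\rangle$ such that:
\begin{itemize}
\item $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is club in $\beta$ when $\beta$ is a limit;
\item $C_\beta\cap\delta=C_\delta$ whenever $\delta$ is a limit point of $C_\beta$;
\item there is no \emph{thread}, that is, no club $C\subseteq\kappa$ with $C\cap\delta=C_\delta$ for all limit points $\delta<\kappa$ of $C$.
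\end{itemize}
The principle $\Box(\kappa)$ says that such a sequence exists. Fix one, and define $f_\beta:\kappa\to\omega$ by recursion on $\beta<\kappa$:
$$f_\beta(\xi)=\begin{cases} f_{\min(C_\beta\setminus\xi)}(\xi)+1&\text{if }\xi<\beta,\\ 0&\text{if }\xi\ge\beta.\end{cases}$$
For $\xi\le\beta$ this is $\rho_2(\xi,\beta)$. Limit ordinals are taken to be nonzero, and a \emph{tail} of a limit ordinal $\delta$ is an interval $(\eta,\delta)$ with $\eta<\delta$.

\begin{lemma}\label{lem:tail}
Let $\delta\le\beta<\kappa$ with $\delta$ a limit. There is $k<\omega$ such that $f_\beta=f_\delta+k$ on a tail of $\delta$. If $k=0$, then $C_\beta\cap\delta=C_\delta$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. If $C_\beta\cap\delta$ is unbounded in $\delta$, then it equals $C_\delta$, and so $f_\beta=f_\delta$ on $\delta$. Otherwise $\beta>\delta$, and $\gamma=\min(C_\beta\setminus\delta)$ satisfies $\delta\le\gamma<\beta$. For all $\xi$ in a tail of $\delta$ we have $\min(C_\beta\setminus\xi)=\gamma$, so $f_\beta=f_\gamma+1$ there. The induction hypothesis for $\gamma$ gives the conclusion with $k\ge1$.
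\end{proof}

\begin{theorem}[\cite{CS}]\label{thm:square}
If $\kappa$ is regular and $\Box(\kappa)$ holds, then some Fr\'echet $\alpha_1$-space $X$ satisfies $t(X_\delta)=\kappa$.
\end{theorem}
\begin{proof}
Let $X=X(\{f_\beta:\beta<\kappa\})$, which is Fr\'echet by Lemma~\ref{lem:space}. Put
$$K(\beta,n)=\{\xi<\beta:f_\beta(\xi)\le n\}.$$
The first claim is proved by Todorcevic's coherence argument.

\begin{claim}\label{cl:small}
Each $K(\beta,n)$ is small.
\end{claim}
Suppose that some $f_\gamma$ is unbounded on $K(\beta,n)$. Any sequence of distinct ordinals has an increasing subsequence, so there are $\xi_0<\xi_1<\cdots$ in $K(\beta,n)\cap\gamma$ with $f_\gamma(\xi_i)\to\infty$. Their supremum $\delta$ is at most $\min(\beta,\gamma)$. By Lemma~\ref{lem:tail}, applied to $\beta$ and to $\gamma$, the difference $f_\gamma-f_\beta$ is constant on a tail of $\delta$. This is impossible, as $f_\beta(\xi_i)\le n$.

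\begin{claim}\label{cl:bounded}
Every small set is bounded in $\kappa$.
\end{claim}
Suppose that $B$ is small and unbounded, and let $\delta<\kappa$ be a limit point of $B$. The function $f_\delta$ takes finitely many values on $B\cap\delta$. Let $m_\delta$ be the largest value it takes there cofinally often, and choose $\eta_\delta<\delta$ so that $f_\delta\le m_\delta$ on $B\cap(\eta_\delta,\delta)$. The limit points of $B$ form a club, so by the pressing down lemma the pair $(m_\delta,\eta_\delta)$ has a constant value $(m,\eta)$ on a stationary set $S$.

Let $\gamma<\delta$ be in $S$. By Lemma~\ref{lem:tail}, $f_\delta=f_\gamma+k$ on a tail of $\gamma$, for some $k<\omega$. Since $m_\gamma=m$ and $\eta<\gamma$, this tail contains some $\xi\in B$ above $\eta$ with $f_\gamma(\xi)=m$. Then
$$m+k=f_\delta(\xi)\le m.$$
So $k=0$, and $C_\delta\cap\gamma=C_\gamma$.

It follows that $C=\bigcup_{\delta\in S}C_\delta$ is a club with $C\cap\delta=C_\delta$ for all $\delta\in S$. If $\alpha<\kappa$ is a limit point of $C$, take $\delta\in S$ above $\alpha$ to get $C\cap\alpha=C_\delta\cap\alpha=C_\alpha$. Thus $C$ is a thread, and this contradiction proves the claim.

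\medskip

By Claim~\ref{cl:small}, every $\beta=\bigcup_nK(\beta,n)$ below $\kappa$ is $\sigma$-small. By Claim~\ref{cl:bounded}, $\kappa$ is not. As $\kappa$ is regular, Lemma~\ref{lem:space} gives $t(X_\delta)=\kappa$.

Finally, every small subset of $\beta$ lies in some $K(\beta,n)$, so the complements of these sets form a countable base at $\infty$ in the subspace $\beta\cup\{\infty\}$. Every countable subset of $X$ lies in such a subspace, so $X$ is $\alpha_1$.
\end{proof}

\section{A Fr\'echet space having $G_\delta$-tightness $\mathfrak{b}$}
Chen-Mertens and Szeptycki also showed that $\alpha_1$ cannot be dropped from Theorem~\ref{thm:pid}, even under $\mathsf{PFA}$. Lemma~\ref{lem:space} reduces this to the classical description of the bounded subsets of $\omega^\omega$. Write $g\le^*h$ if $g(k)\le h(k)$ for all but finitely many $k$, and recall that $\mathfrak{b}$ is the least size of a $\le^*$-unbounded subset of $\omega^\omega$.

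\begin{theorem}\label{thm:b}
There is a Fr\'echet space $X$ of size $\mathfrak{b}$, with one nonisolated point, such that $t(X_\delta)=\mathfrak{b}$.
\end{theorem}
\begin{proof}
Let $Z\subseteq\omega^\omega$ be $\le^*$-unbounded of size $\mathfrak{b}$, and let $\mathcal{F}$ consist of the evaluation maps $g\mapsto g(k)$ for $k<\omega$. A set is small exactly when it is bounded pointwise by a single function. If each $A_n$ is bounded pointwise by $h_n$, then $\bigcup_nA_n$ is $\le^*$-bounded by $k\mapsto\max_{n\le k}h_n(k)$. Conversely, if $g\le^*h$, then $g\le h+n$ pointwise for some $n$. So the $\sigma$-small sets are the $\le^*$-bounded subsets of $Z$, and Lemma~\ref{lem:space} applies.
\end{proof}

Since $\mathsf{MA}(\omega_1)$ implies $\omega_1<\mathfrak{b}$, and $\mathfrak{b}\le2^{\omega_1}$ always holds, we obtain:

\begin{corollary}[\cite{CS}]
If $\mathsf{MA}(\omega_1)$ holds and $2^{\omega_1}=\omega_2$, then $\omega_2+1$ carries a Fr\'echet topology whose $G_\delta$-modification has tightness $\omega_2$.
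\end{corollary}

\begin{remark}
As $\mathfrak{b}\le2^\omega$, Theorem~\ref{thm:b} does not answer Usuba's question \cite{U} whether $\mathsf{ZFC}$ gives a Fr\'echet space with $t(X_\delta)>2^\omega$.
\end{remark}

\section{Fr\'echet points in compact spaces}
For $\kappa>2^\omega$, the next theorem shows that the bound of \cite{DJSSW} for compact spaces need not hold point by point. As in \cite{CS}, we regard the points of the \v{C}ech--Stone compactification as ultrafilters. Replacing each ultrafilter by the ordinal at which it concentrates will let us apply Claim~\ref{cl:bounded} directly.

\begin{theorem}[\cite{CS}]\label{thm:compact}
Let $Y$ be the \v{C}ech--Stone compactification of the space $X$ of Theorem~\ref{thm:square}. Then $\infty$ is a Fr\'echet $\alpha_1$ point of $Y$, and $t(\infty,Y_\delta)=\kappa$. Moreover, $\infty$ is a Fr\'echet point of every Hausdorff compactification of $X$.
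\end{theorem}
\begin{proof}
Bars denote closures in $Y$. Recall that closure is a Boolean isomorphism from the clopen subsets of $X$ to those of $Y$. Small sets are clopen in $X$, and the sets $Y\setminus\overline{F}$ with $F$ small form a base at $\infty$. Indeed, if $V$ is a closed neighborhood of $\infty$ in $Y$, then $F=X\setminus V$ is small and $Y\setminus\overline{F}=\overline{X\setminus F}\subseteq V$.

For $y\in Y\setminus\{\infty\}$, let $u_y=\{E\subseteq\kappa:y\in\overline{E}\}$. There is a small $F\in u_y$. All subsets of $F$ are clopen in $X$, and $E\in u_y$ if and only if $E\cap F\in u_y$, so $u_y$ is an ultrafilter. Each $f_\beta$ is bounded on $F$, and hence is constant on a member of $u_y$. Call this value $f_\beta(y)$.

Put $Y_\beta=\{y\ne\infty:\beta\in u_y\}$. These sets increase with $\beta<\kappa$ and, by Claim~\ref{cl:bounded}, cover $Y\setminus\{\infty\}$. Also,
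\begin{equation}\label{eq:K}
\overline{K(\beta,n)}=\{y\in Y_\beta:f_\beta(y)\le n\}.
\end{equation}
Let $\delta(y)<\kappa$ be the least $\delta$ such that $\delta+1\in u_y$.

\begin{claim}\label{cl:lsc}
$f_\beta(\delta(y))\le f_\beta(y)$ for all $\beta<\kappa$.
\end{claim}
Write $\delta=\delta(y)$. If $\{\delta\}\in u_y$, equality holds. Otherwise $\delta$ is a limit and all its tails belong to $u_y$, and we use induction on $\beta$. If $\beta\le\delta$, then $f_\beta(\delta)=0$. If $\delta\in C_\beta$, then $f_\beta(\delta)=1$, while $f_\beta\ge1$ on $\delta$. In the remaining case, $\delta<\beta$ and $C_\beta\cap\delta$ is bounded in $\delta$. With $\gamma=\min(C_\beta\setminus\delta)$, we then have $f_\beta=f_\gamma+1$ both at $\delta$ and on a tail of $\delta$, and the induction hypothesis for $\gamma$ applies.

\begin{claim}\label{cl:closure}
For $A\subseteq Y\setminus\{\infty\}$, we have $\infty\notin\overline{A}$ if and only if each $f_\beta$ is bounded on $A$.
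\end{claim}
If $\infty\notin\overline{A}$, then $A\subseteq\overline{F}$ for some small $F$, and a bound for $f_\beta$ on $F$ is also a bound on $\overline{F}$. Conversely, suppose that each $f_\beta$ is bounded on $A$. The set $\{\delta(y):y\in A\}$ is small by Claim~\ref{cl:lsc}, so it is contained in some $\beta<\kappa$ by Claim~\ref{cl:bounded}. Then $A\subseteq Y_\beta$, and \eqref{eq:K} gives $A\subseteq\overline{K(\beta,n)}$ for some $n$. Hence $\infty\notin\overline{A}$, by Claim~\ref{cl:small}.

\medskip

By Claim~\ref{cl:closure}, the proof of Lemma~\ref{lem:space} shows that $\infty$ is Fr\'echet in $Y$. Together with \eqref{eq:K}, the claim also shows that $\infty$ has a countable base in each $Y_\beta\cup\{\infty\}$. Every countable subset of $Y$ lies in such a subspace, so $\infty$ is $\alpha_1$.

Each $Y_\beta$ is an $F_\sigma$ set by \eqref{eq:K}, and the closures of countably many small sets lie in a single $Y_\beta$. So the sets $Y\setminus Y_\beta$, for $\beta<\kappa$, form a base at $\infty$ in $Y_\delta$, and $t(\infty,Y_\delta)\le\kappa$. Equality holds because $X_\delta$ is a subspace of $Y_\delta$.

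Finally, let $Y'$ be a Hausdorff compactification of $X$, and let $\pi:Y\to Y'$ be the continuous surjection extending the identity. For small $F$, it maps $\overline{F}$ into the closure of $F$ in $Y'$, which omits $\infty$. Hence $\pi^{-1}(\infty)=\{\infty\}$. As $\pi$ is closed, whenever $\infty$ is in the closure of $A\subseteq Y'$ it is also in the closure of $\pi^{-1}(A)$. Some sequence in $\pi^{-1}(A)$ then converges to $\infty$, and so does its image in $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~Bella and S.~Spadaro, \emph{Cardinal invariants for the $G_\delta$ topology}, Colloq. Math. \textbf{156} (2019), 123--133.

\bibitem{BL} J.~Bergfalk and C.~Lambie-Hanson, \emph{The cohomology of the ordinals I: Basic theory and consistency results}, arXiv:1902.02736.

\bibitem{CS} W.~Chen-Mertens and P.~J. Szeptycki, \emph{The effect of forcing axioms on the tightness of the $G_\delta$-modification}, Fund. Math. \textbf{251} (2020), 195--202; arXiv:1910.10629.

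\bibitem{DJSSW} A.~Dow, I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy and W.~Weiss, \emph{On the tightness of $G_\delta$-modifications}, arXiv:1805.02228.

\bibitem{LR} C.~Lambie-Hanson and A.~Rinot, \emph{Knaster and friends III: Subadditive colorings}, arXiv:2106.10730.

\bibitem{T87} S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{T00} S.~Todorcevic, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. \textbf{166} (2000), 251--267.

\bibitem{T07} S.~Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem{TW} V.~Torres-P\'erez and L.~Wu, \emph{The P-ideal dichotomy and the failure of two-cardinal square principles}, arXiv:2611.05198.

\bibitem{U} T.~Usuba, \emph{A note on the tightness of $G_\delta$-modifications}, arXiv:1904.00322.

\end{thebibliography}

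\end{document}
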